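\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal H}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of spherical rigidity]{A short proof of spherical rigidity
for an exterior problem with Neumann data prescribed by mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bounded domains in $\R^N$, $N\ge3$, whose capacitary potential has
normal derivative equal to an affine function of the mean curvature, with slope
$\Gamma$. Under a normalisation compatible with the sphere, Niebel showed that
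the ball is the only such domain for $\Gamma=N-2$ and the only star-shaped one
for $\Gamma>N-2$. We give a short, self-contained proof of both statements. It
applies Hopf's lemma to an explicit subharmonic function and, for $\Gamma>N-2$,
concludes with the first Minkowski formula and the isoperimetric inequality. The
integral inequality of Agostiniani and Mazzieri, on which the original proof
rests, is not used.
\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge3$, $R_0>0$, and real numbers $\gamma$ and $u_0\ne0$. Given a bounded
domain $\Omega\subset\R^N$, we write $\Sigma:=\partial\Omega$ and
$E:=\R^N\setminus\overline\Omega$, and we let $\nu$ be the unit normal pointing
into $E$. We are interested in the domains of volume $\omega_NR_0^N$, where
$\omega_N:=|B_1|$, for which one can solve
\begin{equation}\label{eq:original}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in }E,\\
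u&=u_0 &&\text{on }\Sigma,\\
\partial_\nu u&=\gamma\Hn+\frac{\gamma-(N-2)u_0}{R_0} &&\text{on }\Sigma,\\
u(x)&\to0 &&\text{as }|x|\to\infty.
\end{aligned}
\right.
\end{equation}
Here $\Hn$ is the normalised mean curvature, with the sign for which
$\Hn=-1/R$ on $\partial B_R$. The constant in the third line is the one that
makes $B_{R_0}$ a solution.

\subsection{Rescaling to unit volume}

Replacing $\Omega$ by $R_0^{-1}\Omega$ and $u$ by $u(R_0\,\cdot)/u_0$ turns
\eqref{eq:original} into
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in }E,\\
u&=1 &&\text{on }\Sigma,\\
\partial_\nu u&=\Gamma\Hn+\Gamma-(N-2) &&\text{on }\Sigma,\\
u(x)&\to0 &&\text{as }|x|\to\infty,
\end{aligned}
\right.
\end{equation}
where $\Gamma:=\gamma/u_0$ and $|\Omega|=\omega_N$. Let $A:=D\nu$ be the shape
operator of $\Sigma$, and put
\[
h:=-\Hn=\frac{\tr A}{N-1},\qquad \lambda:=\Gamma-(N-2).
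\]
Thus $h=1$ on the unit sphere. The maximum principle gives $u\le1$, so
$\nabla u=-|\nabla u|\,\nu$ on $\Sigma$, and the Neumann condition reads
\begin{equation}\label{eq:bc}
|\nabla u|=\Gamma h-\lambda=(N-2)h+\lambda(h-1)\qquad\text{on }\Sigma.
\end{equation}

\begin{remark}\label{rem:regularity}
Suppose that $\Gamma\ne0$, that $\Sigma$ is $C^{1,1}$, and that
$u\in C^2(E)\cap C^1(\overline E)$ solves \eqref{eq:problem}, the Neumann
condition holding almost everywhere. Then $\Sigma$ is $C^2$ and
$u\in C^2(\overline E)$, by standard elliptic theory. Indeed, fix
$\alpha\in(0,1)$. Since $u$ is harmonic and constant on $\Sigma$, it is
$C^{1,\alpha}$ up to $\Sigma$ \cite[Corollary~8.36]{GT}, so $h\in C^\alpha$ by
\eqref{eq:bc}. A local graph function $\varphi\in W^{2,\infty}$ of $\Sigma$
therefore satisfies
\[
\sum_{i,j}\Big(\delta_{ij}
-\frac{\partial_i\varphi\,\partial_j\varphi}{1+|\nabla\varphi|^2}\Big)
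\partial_{ij}\varphi=f\qquad\text{almost everywhere, with }f\in C^\alpha.
\]
Read as a linear equation, this is uniformly elliptic with Lipschitz
coefficients, whence $\varphi\in C^{2,\alpha}$ \cite[Theorem~9.19]{GT}. Then
$u$ is $C^{2,\alpha}$ up to $\Sigma$ \cite[Lemma~6.18]{GT}.
\end{remark}

\subsection{Literature}

Problem \eqref{eq:original} goes back to Morabito \cite{Mor}, who found
non-spherical domains by bifurcation from the ball in $\R^3$. The two theorems
below are due to Niebel \cite{Nie}, who also treats $\Gamma\le0$ and $N=2$ by
separate arguments that we do not revisit. His proofs of both theorems depend on
the inequality
\begin{equation}\label{eq:AM}
\|\nabla u\|_{L^2(\Sigma)}\le(N-2)\|h\|_{L^2(\Sigma)}
\end{equation}
of Agostiniani and Mazzieri \cite[Theorem~4.1]{AM}, which they derive from a
monotonicity formula along the level sets of $u$. For $\Gamma=N-2$ he uses its
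equality case. For $\Gamma>N-2$ he combines it with the Pohozaev identity, two
Minkowski formulas, a weighted Cauchy--Schwarz estimate and the isoperimetric
inequality.

We work instead at a single boundary point, with classical tools.
Proposition~\ref{prop:max} is a form of the maximum principle for
$|\nabla u|/u^{(N-1)/(N-2)}$, which goes back to Payne and Philippin \cite{PaPh}
and is not new in substance. In particular, the bound
$\max_\Sigma|\nabla u|\le(N-2)\max_\Sigma|h|$ is known; see \cite{AM} and the
discussion in \cite{BMM}. We prove the proposition in full from the observation
of Stein and Weiss \cite{SW} that $|\nabla u|^{(N-2)/(N-1)}$ is subharmonic. The
last step in Section~\ref{sec:super} is the argument by which Pankrashkin and
Popoff \cite{PaPo} bound the maximal mean curvature of a star-shaped domain from
below; a closely related sphere theorem appears in \cite{BMM}. Our contribution
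is to notice that \eqref{eq:bc} links these two facts, because it makes
$|\nabla u|$ and $h$ maximal at the same points.

\subsection{Global rigidity of the unit ball}

In both statements, $N\ge3$, $\Omega\subset\R^N$ is a bounded domain with
$C^{1,1}$ boundary and volume $\omega_N$, and
$u\in C^2(E)\cap C^1(\overline E)$ is a solution of \eqref{eq:problem}.

\begin{theorem}[{\cite[Theorem~1.2]{Nie}}]\label{thm:critical}
If $\Gamma=N-2$, then there is $x_0\in\R^N$ such that $\Omega=B_1(x_0)$ and
$u(x)=|x-x_0|^{2-N}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Nie}}]\label{thm:super}
If $\Gamma>N-2$ and $\Omega$ is star-shaped with respect to some point, then
$\Omega$ is a ball of radius one.
\end{theorem}

Apart from Remark~\ref{rem:regularity} and elementary properties of harmonic
functions, the proofs quote only the strong maximum principle, Hopf's lemma
\cite[Theorem~3.5 and Lemma~3.4]{GT}, and the isoperimetric inequality in the
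form $|\Sigma|\ge N\omega_N$ for $|\Omega|=\omega_N$.

\section{Rigidity for \texorpdfstring{$\Gamma=N-2$}{Gamma = N-2}}

Both theorems follow from the next proposition, which involves no Neumann
condition.

\begin{proposition}\label{prop:max}
Let $\Omega\subset\R^N$, $N\ge3$, be a bounded $C^2$ domain with connected
exterior $E$. Let $u\in C^2(\overline E)$ be harmonic in $E$, equal to $1$ on
$\Sigma$, and tend to $0$ at infinity. Let $z\in\Sigma$ maximise $|\nabla u|$
over $\Sigma$. If $\Omega$ is not a ball, then
\begin{equation}\label{eq:strict}
|\nabla u(z)|<(N-2)\,h(z).
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
s:=|\nabla u|,\qquad m:=s(z),\qquad \beta:=\frac{N-2}{N-1},\qquad
w:=s^\beta-m^\beta u.
\]
By the maximum principle and Hopf's lemma, $0<u<1$ in $E$ and
$s=-\partial_\nu u>0$ on $\Sigma$. We have $w\le0$ on $\Sigma$ and $w(z)=0$.
Also $w\to0$ at infinity, because $s(x)\le N\sup_{B_1(x)}u$ for large $|x|$.

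We first compute $\Delta w$ and $\partial_\nu w$. At a point where $s>0$, choose
orthonormal coordinates with $\nabla u=-se_N$. Write $u_{ij}$ for the second
derivatives of $u$ and put $M:=(u_{ij})_{i,j<N}$. Then $\partial_js=-u_{Nj}$,
and $u_{NN}=-\tr M$ by harmonicity. Since
$s\Delta s+|\nabla s|^2=\frac12\Delta s^2=\sum_{i,j}u_{ij}^2$, we find
\[
|\nabla s|^2=(\tr M)^2+\sum_{i<N}u_{iN}^2,\qquad
s\Delta s=|M|^2+\sum_{i<N}u_{iN}^2.
\]
Hence, with $\mathring M$ the trace-free part of $M$,
\begin{equation}\label{eq:sub}
\Delta w=\beta s^{\beta-2}\Big(s\Delta s-\frac{|\nabla s|^2}{N-1}\Big)
=\beta s^{\beta-2}\Big(|\mathring M|^2+\beta\sum_{i<N}u_{iN}^2\Big)\ge0.
\end{equation}
On $\Sigma$ we have $e_N=\nu$, and differentiating $\nabla u=-s\nu$ along
$\Sigma$ gives $M=-sA$. Thus $\partial_\nu s=\tr M=-(N-1)sh$, and
\begin{equation}\label{eq:normal}
\partial_\nu w=m^\beta s-(N-2)s^\beta h\qquad\text{on }\Sigma.
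\end{equation}

If $w<0$ throughout $E$, then Hopf's lemma, applied near $z$ where $s>0$, gives
\[
0>\partial_\nu w(z)=m^\beta\big(m-(N-2)h(z)\big),
\]
which is \eqref{eq:strict}.

Otherwise $w$ attains a nonnegative maximum in $E$. At each maximum point
$s^\beta\ge m^\beta u>0$, so \eqref{eq:sub} holds nearby. By the strong maximum
principle, the set of maximum points is open and closed in $E$, and therefore
$w\equiv w(z)=0$. In particular $s=m$ on $\Sigma$, and \eqref{eq:normal} shows
that $h$ is a positive constant $1/R$. By \eqref{eq:sub}, $\mathring M$ vanishes
in $E$, and by continuity on $\Sigma$, so $A=R^{-1}\mathrm{Id}$. It follows that
$x-R\nu(x)$ is constant on each component of $\Sigma$, which is then a sphere of
radius $R$. As $\Omega$ and $E$ are connected, $\Omega$ is a ball.
\end{proof}

The connectedness hypothesis is automatic in our range of parameters.

\begin{lemma}\label{lem:connected}
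If $\Sigma$ is $C^2$ and $u\in C^2(\overline E)$ solves \eqref{eq:problem} with
$\Gamma\ge N-2$, then $E$ is connected.
\end{lemma}

\begin{proof}
If not, $E$ has a bounded component $U$. There $u\equiv1$, so
$h=\lambda/\Gamma\ge0$ on $\partial U$ by \eqref{eq:bc}. But $\nu$ points into
$U$, so $h<0$ at a point of $\partial U$ farthest from the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Proposition~\ref{prop:max} applies, by Remark~\ref{rem:regularity} and
Lemma~\ref{lem:connected}. Since $\lambda=0$, condition \eqref{eq:bc} says that
$|\nabla u|=(N-2)h$ everywhere on $\Sigma$. So \eqref{eq:strict} fails and
$\Omega$ is a ball, of radius one because of its volume. If $x_0$ is its centre,
the maximum principle gives $u(x)=|x-x_0|^{2-N}$.
\end{proof}

\section{Rigidity in the regime \texorpdfstring{$\Gamma>N-2$}{Gamma > N-2}}
\label{sec:super}

Integrating $\operatorname{div}x=N$ over $\Omega$ and
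$\operatorname{div}_\Sigma\big(x-(x\cdot\nu)\nu\big)=(N-1)(1-h\,x\cdot\nu)$ over
$\Sigma$ gives the classical formulas
\begin{equation}\label{eq:minkowski}
\int_\Sigma x\cdot\nu\dd S=N|\Omega|,\qquad
\int_\Sigma h\,x\cdot\nu\dd S=|\Sigma|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
As before, Proposition~\ref{prop:max} applies. Suppose that $\Omega$ is not a
ball, and let $z$ maximise $|\nabla u|$ over $\Sigma$. Since $\Gamma>0$,
condition \eqref{eq:bc} shows that $z$ also maximises $h$. By \eqref{eq:bc} and
\eqref{eq:strict},
\[
\lambda\big(h(z)-1\big)=|\nabla u(z)|-(N-2)h(z)<0.
\]
As $\lambda>0$, we conclude that $h<1$ on all of $\Sigma$.

Place the star centre at the origin. For $x\in\Sigma$ the segment from $0$ to
$x$ lies in $\overline\Omega$, so $x\cdot\nu\ge0$. This function has positive
integral by \eqref{eq:minkowski}, and hence
\[
|\Sigma|=\int_\Sigma h\,x\cdot\nu\dd S<\int_\Sigma x\cdot\nu\dd S=N\omega_N.
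\]
This contradicts the isoperimetric inequality. So $\Omega$ is a ball, and its
volume fixes the radius.
\end{proof}

\begin{remark}
The first paragraph of the proof does not use star-shapedness: any non-spherical
solution with $\Gamma>N-2$ satisfies $h<1$. This bound alone does not remove the
hypothesis, since $\R^3$ contains smooth topological balls of arbitrarily small
volume with $h<1$ \cite{FNT}.
\end{remark}

\begin{remark}
For Theorem~\ref{thm:super} alone, even Proposition~\ref{prop:max} can be
avoided. The classical identities used in \cite{Nie} suffice without
\eqref{eq:AM} if they are combined as follows. Let $s:=|\nabla u|$ and
$p:=x\cdot\nu\ge0$; all integrals are over $\Sigma$. The field
\[
\big(2x\cdot\nabla u+(N-2)u\big)\nabla u-|\nabla u|^2x
\]
is divergence-free in $E$ and is $O(|x|^{3-2N})$ at infinity. Its flux through
$\Sigma$ therefore vanishes, which is the Pohozaev identity
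$\int s^2p=(N-2)\int s$. The second Minkowski formula \cite{Hsi} states that
$\int h=\int h_2\,p$, where $h_2\le h^2$ is the normalised second elementary
symmetric function of the principal curvatures. Thus $\int h(1-hp)\le0$, while
$\int(1-hp)=0$ by \eqref{eq:minkowski}. Since $s=\Gamma h-\lambda$, these give
$\int s(1-hp)\le0$. Using the Pohozaev identity, then \eqref{eq:bc}, and finally
$s=N-2+\Gamma(h-1)$, we obtain
\begin{align*}
0\ge(N-2)\int s(1-hp)
&=\int s\big(s-(N-2)h\big)p=\lambda\int s(h-1)p\\
&=\lambda(N-2)\big(|\Sigma|-N\omega_N\big)+\lambda\Gamma\int(h-1)^2p.
\end{align*}
Hence $|\Sigma|\le N\omega_N$, and $\Omega$ is a ball by the equality case of
the isoperimetric inequality.
\end{remark}

\end{document}
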